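\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\def\e{\varepsilon}
\def\g{\gamma}
\def\l{\lambda}
\def\Z{\mathbb Z}
\def\tr{\operatorname{tr}}
\def\Area{\operatorname{Area}}

\begin{document}

\title{Surfaces with conical points, determinants of Laplacians and compactness of isospectral sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} We extend the compactness theorem of Osgood, Phillips and Sarnak to closed surfaces of variable curvature with conical points. Isospectral surfaces with given germs at the conical points form a precompact set in the smooth topology, provided that no nonempty subcollection of the conical angles sums to a multiple of $2\pi$, or that all the angles lie on one side of $2\pi$. No uniform bound is assumed on the curvature, on the distances between the conical points, or on the size of the neighborhoods in which the metric is prescribed. The main step is a rigidity theorem: under the same conditions on the angles, a finite union of complete flat conical surfaces with constant renormalized heat trace consists of standard cones.

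\section{Introduction}

The spectrum of the Laplacian does not determine a closed surface, so one asks how large a set of isospectral surfaces can be. For smooth metrics, Osgood, Phillips and Sarnak \cite{OPS} showed that such a set is compact in the $C^\infty$ topology. In their proof the determinant of the Laplacian keeps the conformal class in a compact part of the moduli space and, through Polyakov's formula, bounds the Dirichlet integral of the conformal factor. The heat invariants then bound the higher derivatives.

Many natural metrics have conical points: those of polyhedra, orbifolds and branched coverings, and the moduli of quadratic differentials. For them both uses of the determinant break down. The conical version of Polyakov's formula \cite{KK,Kal} contains the values of the conformal factor at the conical points, and the Dirichlet integral does not control these values. Moreover, when conical points collide, the determinant may tend to zero or to infinity, depending on the angles, so different degenerations can compensate each other. Khuri \cite{Kh} found a related failure of properness for flat surfaces with boundary.

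We know of no extension of the theorem of \cite{OPS} to conical metrics of variable curvature. The closest results concern special classes of metrics. Dryden and Strohmaier \cite{DS} treated hyperbolic orbifolds. Proctor and Stanhope \cite{PS} proved that isospectral two-dimensional orbifolds with a common lower curvature bound have finitely many diffeomorphism types. For open surfaces there are relative compactness theorems \cite{BP,AAR}, in which the metrics coincide on a fixed neighborhood of infinity.

Our first main result, Theorem \ref{T1}, gives compactness for isospectral conical surfaces with given germs at the conical points. Since only the germs are given, the hypotheses do not prevent the conical points from colliding, or handles and curvature from concentrating at them. The spectrum has to exclude this. The theorem covers almost every collection of angles, and every collection lying on one side of $2\pi$. It does not cover all collections; the remaining case is described in Remark \ref{rest}.

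The proof magnifies a degenerating sequence. In the limit one gets finitely many complete flat surfaces whose renormalized heat traces add up to a constant. Our second main result, Theorem \ref{T2}, says that these surfaces are standard cones, so that no degeneration took place. The difficulty is that conical points with curvatures of opposite signs contribute to the heat trace with opposite signs. We find a quantity of definite sign in the coefficient of $\log^2\mu$ in the small-$\mu$ expansion of a relative determinant of $\Delta+\mu^2$.

Several tools are borrowed. Curvature estimates from heat invariants and a Sobolev inequality go back to \cite{OPS,BPP}, and convergence theory for Riemannian manifolds was applied to isospectral sets in \cite{An,BPP}. We use Polyakov's formula and the analytic surgery of \cite{BFK} in the presence of conical points as in \cite{KK}. The behavior of the determinant under conical degeneration was studied by Sher \cite{Sh}. Logarithmic branching at zero energy is a familiar source of information in even-dimensional scattering, see \cite{CH}.

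\section{Conical metrics on surfaces}

\subsection{Conical points}

All surfaces are oriented and, unless we speak of a disjoint union, connected. The Gaussian curvature is denoted by $K$.

\begin{definition}
A conical surface is a closed surface $M$ with points $P_1,\dots,P_N$ and a smooth metric on their complement such that every $\nabla^mK$, $m\ge0$, is bounded and, near $P_k$, the metric has the form
\begin{equation}\label{polar}
dr^2+r^2a_k(r,\theta)^2d\theta^2,\qquad \theta\in\mathbb R/2\pi\g_k\Z .
\end{equation}
Here $a_k$ is smooth up to $r=0$, $a_k(0,\theta)=1$, and the conical angle $2\pi\g_k$ is positive and different from $2\pi$.
\end{definition}

Smooth orbifold metrics are of this type, as are metrics of constant curvature near their conical points. For $a_k\equiv1$ and $0\le r<\infty$, formula (\ref{polar}) defines the {\it standard cone} $C_{\g_k}$.

Two conical surfaces {\it have the same germs} if they have the same number of conical points and, for each $k$, their points $P_k$ have isometric neighborhoods.

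We say that $M_i$ {\it converges smoothly} to $M$ if there are homeomorphisms $M\to M_i$ with the following properties. Off the conical points they are diffeomorphisms, and the pulled back metrics converge in $C^\infty_{\rm loc}$. On discs of a fixed radius about the conical points they are the identity in the coordinates (\ref{polar}), and the functions $a_k$ converge in $C^\infty$ up to $r=0$. Pointed convergence to a complete surface is defined in the same way on compact subsets.

Let $\Delta\ge0$ be the Friedrichs Laplacian. Under smooth convergence the bi-Lipschitz constants tend to $1$, so the eigenvalues converge.

\subsection{Heat invariants}

Let $p_t(x,y)$ be the heat kernel. We need a uniform version of its locality.

\begin{lemma}\label{loc}
Let $U$ be a relatively compact open set, possibly containing conical points, whose boundary is smooth and avoids them. Let $p^U_t$ be its Dirichlet heat kernel. If $x\in U$ is at distance at least $d$ from $\partial U$, then
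$$0\le p_t(x,x)-p^U_t(x,x)\le C_nt^n,\qquad 0<t\le1,$$
where $C_n$ depends only on $n$, $d$ and the geometry near $\partial U$.
\end{lemma}
{\bf Proof.} By the maximum principle the difference is at most the supremum of $p_s(x,y)$ over $s\le t$, $y\in\partial U$. Near $\partial U$ the function $(s,y)\mapsto p_s(x,y)$, extended by zero to $s\le0$, solves the heat equation, and its integral in $y$ is at most $1$. Interior estimates bound all its derivatives, and Taylor's formula at $s=0$ gives the claim. $\Box$

\medskip
Away from the conical points, $p_t(x,x)\sim(4\pi t)^{-1}\sum u_j(x)t^j$, with $u_0=1$ and $u_1=K/3$. For $j\ge2$ one has \cite{Gi,OPS}, modulo divergences,
\begin{equation}\label{uj}
u_j=c_j|\nabla^{j-2}K|^2+Q_j,\qquad c_j\ne0 .
\end{equation}
Here $Q_2=0$, and $Q_j$ is a linear combination of complete contractions of products $\nabla^{b_1}K\otimes\dots\otimes\nabla^{b_q}K$ with $q\ge3$, $\sum(b_s+2)=2j$ and $b_s\le j-3$. On a conical surface the divergences integrate to zero, because the vector fields involved are bounded.

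\begin{lemma}\label{inv}
Isospectral conical surfaces with the same germs have the same integrals $\int u_j$, $j\ge0$.
\end{lemma}
{\bf Proof.} On small isometric discs about the conical points the two heat kernels differ by $O(t^\infty)$, by Lemma \ref{loc}, and the functions $u_j$ coincide. Outside these discs the usual expansion is uniform. Hence the difference of the heat traces of $M$ and $M'$ is asymptotic to $(4\pi t)^{-1}\sum t^j(\int_Mu_j-\int_{M'}u_j)$. $\Box$

\subsection{Complete flat surfaces}\label{ends}

Let $Y$ be a complete noncompact flat surface with finitely many conical points. It is conformally a closed Riemann surface $\overline Y$ with finitely many punctures. At a puncture $e$, placed at $z=\infty$, the metric is
\begin{equation}\label{end}
|h_e(z)|^2|z|^{2\g_e-2}|dz|^2,\qquad \g_e\ge0,
\end{equation}
with $h_e$ holomorphic and nonzero at infinity \cite{Hu,HT}. If $\g_e=0$, the end is a flat half-cylinder. If $\g_e\notin\Z$, termwise integration of $h_e(z)z^{\g_e-1}$ shows that the end is isometric to the end of $C_{\g_e}$.

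Suppose that there are no cylindrical ends. Then the area grows quadratically, the injectivity radius grows linearly, and the {\it renormalized heat trace}
$$H_Y(t)=\int_Y\Big(p_t(x,x)-\frac1{4\pi t}\Big)dx$$
converges absolutely. For the standard cone it is constant \cite{Ch}:
\begin{equation}\label{cone}
H_{C_\g}(t)=c(\g):=\frac1{12}\Big(\frac1\g-\g\Big).
\end{equation}

\section{Isospectral conical surfaces}

\subsection{The compactness theorem}

We consider two conditions on the angles $2\pi\g_1,\dots,2\pi\g_N$.
\begin{itemize}
\item[(A)] $\sum_{k\in I}\g_k\notin\Z$ for every nonempty $I\subset\{1,\dots,N\}$.
\item[(B)] Either all $\g_k<1$, or all $\g_k>1$.
\end{itemize}

\begin{theorem}\label{T1}
Let $M_1,M_2,\dots$ be isospectral conical surfaces with the same germs, whose angles satisfy {\rm(A)} or {\rm(B)}. Then a subsequence converges smoothly to a conical surface with the same angles and the same spectrum.
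\end{theorem}

\begin{remark}{\rm
For $N=0$ this is the theorem of \cite{OPS} for closed oriented surfaces. Condition (B) always holds for orbifolds and for surfaces with one conical point. For metrics that are flat near the conical points, having the same germs just means having the same angles.}
\end{remark}

In two important classes the angles need not be prescribed.

\begin{corollary}
Consider conical surfaces that are flat near their conical points and have either all angles in $\{3\pi,4\pi,5\pi,\dots\}$ or all angles in $\{2\pi/m:m=2,3,\dots\}$. Every isospectral sequence of such surfaces has a smoothly convergent subsequence.
\end{corollary}
{\bf Proof.} The heat trace equals
$$\frac{\Area}{4\pi t}+\frac1{12\pi}\int K+\sum_kc(\g_k)+\frac t{60\pi}\int K^2+O(t^2).$$
So the spectrum bounds $\int|K|$, and hence $\sum c(\g_k)$. In either class the numbers $c(\g)$ are nonzero, have one sign and tend to infinity in absolute value. Thus only finitely many collections of angles occur, and Theorem \ref{T1} applies to a subsequence. $\Box$

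\medskip
Theorem \ref{T1} will be deduced from the following statement, which is proved in Section 4.

\begin{theorem}\label{T2}
Let $Y_1,\dots,Y_p$ be complete noncompact flat surfaces without cylindrical ends, each having at least one conical point. Let $2\pi\g_1,\dots,2\pi\g_N$ be the list of all their conical angles, and assume {\rm(A)} or {\rm(B)}. If
\begin{equation}\label{const}
\sum_{l=1}^pH_{Y_l}(t)=\sum_{k=1}^Nc(\g_k)\qquad\text{for all }t>0,
\end{equation}
then every $Y_l$ is a standard cone.
\end{theorem}

\subsection{Proof of Theorem \ref{T1}}

We introduce the smallest geometric scale of a surface, estimate the curvature at that scale, and pass to the limit in a trace. Constants do not depend on $i$.

\subsubsection{The scale of a surface}

Put $\kappa=\pi\min(1,\g_1,\dots,\g_N)$. Call an open topological disc $D$ {\it tame} if
$$\omega^+(D):=\int_DK^++\sum_{P_k\in D}2\pi(1-\g_k)^+\le2\pi-\kappa .$$
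A disc with at most one conical point and $\int_D|K|\le\kappa$ is tame. Alexandrov's inequality $|\partial D|^2\ge2(2\pi-\omega^+(D))|D|$ (see \cite{BZ}, \S2) gives, for a tame disc,
\begin{equation}\label{alex}
|D|\le|\partial D|^2/2\kappa .
\end{equation}

Let $\e(M)$ be the largest $\e\in(0,1]$ such that distinct conical points are at distance at least $\e$ and every piecewise smooth simple closed curve of length less than $\e$ bounds a tame disc.

In the next three lemmas, $X$ is obtained from one of the $M_i$ by dividing all lengths by a number $\e\le\e(M_i)$. Its area is $A\e^{-2}$, where $A$ is the common area of the $M_i$.

\begin{lemma}\label{sob}
Lipschitz functions on $X$ satisfy $\|u\|_2\le C(\|\nabla u\|_1+\|u\|_1)$.
\end{lemma}
{\bf Proof.} Let $\Omega$ be an open set with smooth boundary of length $L$, and let $|\Omega|\le|X|/2$. Suppose that $L<1$ and $L^2<\kappa A$. The boundary curves bound tame discs of total area at most $L^2/2\kappa<|X|/2$. No two of these discs cover $X$, so any two are nested or disjoint. The complement of their closures is therefore connected. It misses $\partial\Omega$ and has area greater than $|X|/2$, so it misses $\Omega$. Hence $|\Omega|\le L^2/2\kappa$.

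It follows that $|\Omega|^{1/2}\le C|\partial\Omega|$ whenever $|\Omega|\le A/2$. Put $h=2\|u\|_1/A$. The coarea formula gives $\|(|u|-h)^+\|_2\le C\|\nabla u\|_1$, while $\|\min(|u|,h)\|_2^2\le h\|u\|_1$. $\Box$

\medskip
We use the standard consequences of this inequality:
\begin{equation}\label{GN}
\|u\|_q\le C_q\|u\|_2^{2/q}\|u\|_{H^1}^{1-2/q}\quad(2\le q<\infty),\qquad
\|u\|_\infty\le C\|u\|_{W^{1,4}},
\end{equation}
\begin{equation}\label{nash}
|B(x,r)|\ge r^2/C\quad(r\le1),\qquad p_t(x,y)\le C/t\quad(t\le1).
\end{equation}
By Kato's inequality, (\ref{GN}) also applies to tensors.

\subsubsection{Curvature and injectivity radius}

\begin{lemma}\label{curv}
On $X$ one has
$$\|K\|_2\le C\e,\qquad\|\nabla^mK\|_2\le C_m\e^{3/2}\ \ (m\ge1),\qquad\|\nabla^mK\|_\infty\le C_m\e\ \ (m\ge0).$$
\end{lemma}
{\bf Proof.} By Lemma \ref{inv} and scaling, $\int_Xu_j=O(\e^{2j-2})$. For $j=2$ this is the first estimate.

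We prove the second by induction. Put $y=\|\nabla^mK\|_2$. For $m=1$, (\ref{GN}) gives $\int|K|^3\le C\e^2(\e+y)$. Let $m\ge2$. In a term of $Q_{m+2}$ all factors have order at most $m-1$, and at most two have order $m-1$. Estimate two factors of highest order in $L^3$; each has norm at most $C\e^{2/3}(\e+y)^{1/3}$. At least one factor remains, and the remaining factors are $O(\e)$ in every $L^q$, $2\le q<\infty$. So in all cases $\int|Q_{m+2}|\le C\e^2(\e+y)$. Now (\ref{uj}) gives
$$y^2\le C\e^4+C\e^2(\e+y),$$
whence $y\le C\e^{3/2}$. The last estimate follows from (\ref{GN}). $\Box$

\begin{lemma}\label{inj}
For $x\in X$ let $\rho(x)$ be the minimum of $1$ and the distances from $x$ to the conical points other than $x$. There is $\sigma>0$ such that geodesic polar coordinates at $x$ are valid up to the radius $\sigma\rho(x)$.
\end{lemma}
{\bf Proof.} The curvature is bounded, so for small $\sigma$ there are no conjugate points within this radius. If the exponential map is not injective there, Klingenberg's argument produces a simple geodesic loop at $x$ of length at most $2\sigma\rho(x)$. The loop bounds a tame disc $D$, and $|D|\le C\sigma^2\rho(x)^2$ by (\ref{alex}). By the Gauss--Bonnet formula the total curvature of $D$ is at least $\pi$. Since $\int_D|K|$ is small, $D$ contains a conical point, and hence the ball of radius $\rho(x)/2$ about that point. For small $\sigma$ this contradicts (\ref{nash}). $\Box$

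\medskip
The function $ra_k$ solves the Jacobi equation $(ra_k)_{rr}=-Kra_k$. As for ordinary normal coordinates, differentiation of this equation and Lemma \ref{curv} bound all derivatives of $a_k$ for $r\le\sigma$. Away from the conical points the Cheeger--Gromov compactness theorem applies. Thus every sequence of pointed surfaces $X$ has a smoothly convergent subsequence.

Put $\e_i=\e(M_i)$. If a subsequence of the $\e_i$ is bounded below, then its diameters are bounded by (\ref{nash}), and Theorem \ref{T1} follows. From now on we assume that $\e_i\to0$ and seek a contradiction.

\subsubsection{Limits of traces}

Let $X_i$ and $X_i'$ be obtained from $M_i$ and $M_1$, respectively, by dividing lengths by $\e_i$. These two surfaces have the same spectrum, area and $\int K$. For large $i$ the preceding lemmas apply to both. All their pointed limits are flat, complete and noncompact.

After passing to a subsequence, we may divide the conical points of $X_i$ into groups so that distances within a group are bounded and distances between groups tend to infinity. Let $Y_1,\dots,Y_p$ be the limits based at these groups. For $X_i'$ the corresponding limits are $C_{\g_1},\dots,C_{\g_N}$.

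\begin{proposition}\label{lim}
No pointed limit of the $X_i$ contains a flat half-cylinder. The surfaces $Y_l$ satisfy {\rm(\ref{const})}.
\end{proposition}
{\bf Proof.} Let $f$ be an even Schwartz function whose Fourier transform is supported in $[-T,T]$. Let $F(x,y)$ be the kernel of $f(\sqrt\Delta)$, and $F^0(|x-y|)$ the same kernel on the Euclidean plane. By (\ref{nash}),
\begin{equation}\label{Fb}
|F(x,y)|\le C\sup_\l(1+\l^2)^2|f(\l)| .
\end{equation}
Put $\tau_X(f)=\int_X(F(x,x)-F^0(0))\,dx$. Then $\tau_{X_i}(f)=\tau_{X_i'}(f)$.

{\it Step 1: a local expansion.} Let $X$ be $X_i$ or $X_i'$. Fix $d\ge2T+2$, and let $U_d$ be the $d$-neighborhood of the conical points; its area is bounded. For $x\notin U_d$ and large $i$, the map $\exp_x$ is a local diffeomorphism on the disc of radius $2T$. Let $g_x$ be the pulled back metric. Finite propagation speed gives
$$F(x,x)=\sum_{|v|\le T,\ \exp_xv=x}F^{g_x}(0,v),$$
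where $F^{g_x}$ is the kernel for $g_x$. The number of terms is bounded, by Lemma \ref{inj}.

Duhamel's formula for the wave equation shows that, for $m$ large, $F^{g}(0,v)$ is a $C^2$ function of $g$ in a $C^m$-neighborhood of the Euclidean metric, uniformly in $v$. By the Jacobi equation, the $C^m$-distance from $g_x$ to the metric of constant curvature $K(x)$ in normal coordinates is $O(\eta(x))$, where
$$\eta(x)=\sum_{b=1}^m\ \sup_{B(x,2T)}|\nabla^bK| .$$
Consequently, with a constant $c_f$ depending only on $f$,
$$F^{g_x}(0,0)=F^0(0)+c_fK(x)+O(K(x)^2+\eta(x)),$$
$$F^{g_x}(0,v)=F^0(|v|)+O(|K(x)|+\eta(x)).$$
Lemma \ref{curv}, the local Sobolev embedding and the Cauchy--Schwarz inequality give
$$\int_XK^2=O(\e_i^2),\qquad\int_X|K|=O(1),\qquad\int_{X\setminus U_d}\eta=O(\e_i^{-1}\e_i^{3/2})=o(1).$$
Since also $\int_{U_d}|K|=o(1)$, we obtain
\begin{multline}\label{tau}
\tau_X(f)=\int_{U_d}(F(x,x)-F^0(0))\,dx+c_f\int_XK\\
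+\int_{X\setminus U_d}\sum_{v\ne0}\big(F^0(|v|)+O(|K|+\eta)\big)\,dx+o(1).
\end{multline}
The sum runs over the geodesic loops at $x$ of length at most $T$.

{\it Step 2: cylinders.} On $X_i'$ there are no such loops if $d$ is large, by Lemma \ref{inj} applied to $M_1$ at its own scale. Hence $\tau_{X_i}(f)=\tau_{X'_i}(f)=O(1)$, and (\ref{tau}) shows that
$$\int_{X_i\setminus U_d}\sum_{v\ne0}F^0(|v|)\,dx=O(1).$$
Every smooth compactly supported radial function on the plane is the kernel $F^0$ of some $f$ as above. If a limit contained a half-cylinder of circumference $\ell$, we could take $F^0\ge0$ with $F^0\ge1$ on $[0,2\ell]$, and the last integral would be unbounded. This proves the first assertion. In particular, a limit whose base points move away from all conical points is the Euclidean plane.

{\it Step 3: the identity.} By Step 2, for large $d$ and $i$ there are no loops of length at most $T$ based in $X_i\setminus U_d$ either. So the third term of (\ref{tau}) vanishes for both surfaces. The second term is the same for both.

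By finite propagation speed, the first term can be computed with the Dirichlet Laplacian of a larger bounded domain. On that domain the metrics converge uniformly. Hence the eigenvalues and spectral projections converge, and the eigenvalues obey a uniform Weyl bound. We conclude that
\begin{equation}\label{tt}
\sum_l\tau_{Y_l}(f)=\sum_k\tau_{C_{\g_k}}(f).
\end{equation}

On these limit surfaces $F(x,x)=F^0(0)$ outside a set of area $O(1+T^2)$, and (\ref{Fb}) holds. Decompose the Fourier transform of $e^{-t\l^2}$ by an even partition of unity with pieces of unit length, apply (\ref{tt}) to each piece, and sum. By (\ref{cone}) the result is (\ref{const}). $\Box$

\subsubsection{End of the proof}

By Proposition \ref{lim} and Theorem \ref{T2}, every pointed limit of the $X_i$ is a plane or a standard cone. On the other hand, $\e_i$ was maximal. So for large $i$ the surface $X_i$ contains either two conical points at distance less than $2$, or a simple closed curve of length less than $2$ that bounds no tame disc. Place the base point there and pass to a limit.

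The first alternative gives two conical points in the limit, which is impossible. In the second, the curve lies in the image of a fixed large disc of the limit. This image contains at most one conical point, and the integral of $|K|$ over it tends to zero. So the curve does bound a tame disc. This contradiction proves Theorem \ref{T1}. $\Box$

\section{Flat surfaces with constant heat trace}

Here we prove Theorem \ref{T2}. Polyakov's formula shows that each $Y_l$ has one end, and it settles case (B). Case (A) requires in addition an analytic surgery with a spectral parameter.

\subsection{Polyakov's formula}

For a surface $Y$ as in Theorem \ref{T2} put
$$\delta(Y)=\sum_{P_k\in Y}c(\g_k)-\sum_{e}c(\g_e),$$
where $e$ runs over the ends of $Y$. The next statement needs no condition on the angles.

\begin{proposition}\label{one}
If {\rm(\ref{const})} holds, then $\sum_l\delta(Y_l)=0$ and each $Y_l$ has exactly one end.
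\end{proposition}
{\bf Proof.} We close the ends at distance about $R$ and compute the determinant in two ways.

Let $Y$ be one of the $Y_l$. For each end choose a smooth function $\psi_e>0$ with $\psi_e(s)=1$ for $s\le2$ and $\psi_e(s)=s^{-1-\g_e}$ for $s\ge3$. For large $R$ put $\xi=R^{-1/\g_e}z$ and multiply the metric (\ref{end}) by $\psi_e(|\xi|)^2$. The result is a metric $g_R$ on $\overline Y$ which is smooth at the punctures and whose conformal class does not depend on $R$.

The metric $\hat g_R=R^{-2}g_R$ converges smoothly on each cap $\{1/2\le|\xi|\le\infty\}$ as $R\to\infty$. Its total area has a finite positive limit.

{\it First computation.} For a variation $\dot g=2\dot\varphi g$, Polyakov's formula for the zeta-regularized determinant, with the zero eigenvalue omitted, reads
$$\Big(\log\frac{\det\Delta}{\Area}\Big)^{\textstyle\cdot}=-\frac1{6\pi}\int\dot\varphi K .$$
It remains valid on a conical surface when $\dot\varphi$ vanishes near the conical points \cite{KK,Kal}. Differentiate $g_R$ with respect to $\log R$. Writing $\xi=e^{x+i\theta}$ and $u(x)=\log\psi_e(e^x)$, we have $\dot\varphi=-u'/\g_e$ and $K\,dA=-u''dx\,d\theta$. The function $u'$ runs from $0$ to $-1-\g_e$. Therefore
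$$\frac d{d\log R}\log\frac{\det\Delta^{g_R}}{\Area(g_R)}=-\sum_e\frac{(1+\g_e)^2}{6\g_e}.$$
The constant term of the heat trace of $g_R$ is
$$a(Y)=\sum_{P_k\in Y}c(\g_k)+\sum_e\frac{1+\g_e}6 ,$$
and passing to $\hat g_R$ adds $2a(Y)\log R$ to $\log(\det\Delta/\Area)$. Since
$$\frac{1+\g}6-\frac{(1+\g)^2}{12\g}=-c(\g),$$
we get
\begin{equation}\label{det1}
\log\det\Delta^{\hat g_R}=2\delta(Y)\log R+O(1).
\end{equation}

{\it Second computation.} Let $S_R$ be the disjoint union of the surfaces $(\overline Y_l,\hat g_R)$, and $\Theta_R(t)$ its heat trace. We claim that, uniformly in large $R$ and $0<t\le1$,
\begin{equation}\label{unif}
\Theta_R(t)=\frac{\Area(S_R)}{4\pi t}+\sum_la(Y_l)+O(t).
\end{equation}
Cut along the circles $|\xi|=1$. On the caps the geometry is uniformly smooth, so $p_t(x,x)=1/4\pi t+K/12\pi+O(t)$. On the remaining part, Lemma \ref{loc} with $\partial U=\{|\xi|=3/2\}$ lets us replace the heat kernel, with error $O(t)$, by that of the rescaled surfaces $R^{-1}Y_l$.

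On the part $|\xi|\ge1$ of $R^{-1}Y_l$, the injectivity radius $\iota(x)$ is bounded below and grows linearly. Lemma \ref{loc} and scaling give $|p_t(x,x)-1/4\pi t|\le Ct\,\iota(x)^{-4}$ there, and the integral of this bound is $O(t)$. Thus
$$\Theta_R(t)=\frac{\Area(S_R)}{4\pi t}+\sum_lH_{Y_l}(R^2t)+\frac1{12\pi}\int_{S_R}K+O(t),$$
and (\ref{const}) gives (\ref{unif}).

Let $\l_j$ be the positive eigenvalues of $S_R$. Split the Mellin integral defining the zeta-function at $t=1$. By (\ref{unif}) the part $t\le1$ contributes $O(1)$ to the logarithm of the determinant, and $\sum e^{-\l_j}=O(1)$. Since $\int_1^\infty e^{-\l t}dt/t=\log^+(1/\l)+O(e^{-\l})$, comparison with (\ref{det1}) yields
\begin{equation}\label{det2}
2\log R\,\sum_l\delta(Y_l)=\sum_{\l_j<1}\log\l_j+O(1).
\end{equation}
The number of terms on the right is bounded.

{\it Small eigenvalues.} Let $w_R$ be the area density of $\hat g_R$ with respect to a fixed smooth conformal metric on $\overline Y$. Then $\|w_R\|_1\le C$, and $\|w_R\|_{q_0}\le R^C$ for some fixed $q_0>1$. By interpolation, $\|w_R\|_q\le C$ when the exponent conjugate to $q$ is $q'=\log R$. For $v$ of mean zero in the fixed metric, the two-dimensional Sobolev inequality gives
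$$\int v^2w_R\le C\|v\|_{2q'}^2\le Cq'\|\nabla v\|_2^2 .$$
Hence $\l_j\ge1/(C\log R)$. The right-hand side of (\ref{det2}) is then $O(\log\log R)$, which forces $\sum\delta(Y_l)=0$.

Now (\ref{det2}) shows that the $\l_j$ are bounded away from zero. But each end carries a logarithmic cut-off function which equals $1$ on its cap and has Dirichlet integral $O(1/\log R)$. Two ends of the same $Y_l$ would give two such functions with disjoint supports, and hence a positive eigenvalue tending to zero. $\Box$

\subsection{Angles on one side of $2\pi$}

Suppose that $Y$ has one end, with parameter $\g_\infty>0$, and that $\overline Y$ has genus $h$. Put $\beta_k=\g_k-1$. The Gauss--Bonnet formula gives
\begin{equation}\label{GB}
\g_\infty=1-2h+\sum_{P_k\in Y}\beta_k,\qquad
12\,\delta(Y)=1-2h-\frac1{\g_\infty}-\sum_{P_k\in Y}\frac{\beta_k}{1+\beta_k}.
\end{equation}

Assume (B). If $h\ge1$, then all $\beta_k$ are positive, because $\g_\infty>0$, and so $\delta(Y)<0$. If $h=0$, then
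$$12\,\delta(Y)=\phi\Big(\sum\beta_k\Big)-\sum\phi(\beta_k),\qquad\phi(\beta)=\frac\beta{1+\beta}.$$
The function $\phi$ is strictly concave on $(-1,\infty)$, $\phi(0)=0$, and the $\beta_k$ have one sign. Hence $\delta(Y)\le0$, with equality only if there is a single conical point.

By Proposition \ref{one}, every $Y_l$ therefore has genus zero, one end and one conical point. Placing that point at $z=0$ and the puncture at $z=\infty$, we find that the metric is a constant multiple of $|z|^{2\beta}|dz|^2$. This proves Theorem \ref{T2} in case (B).

\subsection{Analytic surgery}

Now assume (A). By Proposition \ref{one} and (\ref{GB}), each $Y_l$ has one end, and its parameter $\g_{\infty,l}$ is not an integer. Identity (\ref{const}) is unchanged by a common rescaling. So we may assume that $Y_l$ contains the part $r\ge1/2$ of $C_{\g_{\infty,l}}$ as its end.

Let ${\cal Y}$ be the disjoint union of the $Y_l$, and ${\cal C}$ that of the cones $C_{\g_{\infty,l}}$. The union $\Gamma$ of the circles $r=1$ bounds compact parts $D\subset{\cal Y}$ and $D_0\subset{\cal C}$. Let $\Lambda(\mu^2)$ and $\Lambda_0(\mu^2)$ be their Dirichlet-to-Neumann operators for $\Delta+\mu^2$, and put
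$$V(\mu^2)=\Lambda(\mu^2)-\Lambda_0(\mu^2).$$
The two parts agree near $\Gamma$, so $V$ is smoothing. Near $\mu^2=0$ it is a holomorphic family of trace class operators on $L^2(\Gamma)$, self-adjoint for real $\mu^2$. The operator $V(0)$ annihilates the locally constant functions.

Let $\{e_n\}$ be the orthonormal Fourier basis of $L^2(\Gamma)$. To the mode $e^{im\theta/\g_{\infty,l}}$ assign the order $\nu_n=|m|/\g_{\infty,l}$. Call a mode {\it integral} if $\nu_n\in\Z$. By the Wronskian relation for Bessel functions, the Neumann jump operator of ${\cal C}$ along $\Gamma$ is $G^{-1}$, where
$$G(\mu)e_n=I_{\nu_n}(\mu)K_{\nu_n}(\mu)e_n .$$
The Neumann jump operator of ${\cal Y}$ is $G^{-1}+V$. Both are positive for $\mu>0$, so $Z(\mu)=\det(1+GV)>0$.

\begin{lemma}\label{Z}
There are real constants $b_0,b_1$ such that, for small $\mu>0$,
\begin{equation}\label{logZ}
\log Z(\mu)=(b_0+b_1\mu^2)\log\mu+(\text{a convergent power series in }\mu^2).
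\end{equation}
\end{lemma}
{\bf Proof.} This is the surgery formula of \cite{BFK,Ca} in differentiated form. On either surface let $\Delta^D$ be the Laplacian with the Dirichlet condition on $\Gamma$, let ${\cal N}$ be the jump operator, and let $\Pi$ be the Poisson operator for $\Delta+\mu^2$. Green's formula gives
$$(\Delta+\mu^2)^{-1}-(\Delta^D+\mu^2)^{-1}=\Pi{\cal N}^{-1}\Pi^*,\qquad\partial_{\mu^2}{\cal N}=\Pi^*\Pi .$$
The operator ${\cal N}^{-1}\partial_{\mu^2}{\cal N}$ has order $-2$ on $\Gamma$, so it is of trace class, and its trace is that of the resolvent difference. Subtract the identities for the two surfaces and differentiate once more. The exterior Dirichlet problems cancel, and we get
$$-\partial_{\mu^2}^2\log Z=\int_0^\infty te^{-\mu^2t}\Big(H_{\cal Y}(t)-H_{\cal C}(t)+\frac{|D|-|D_0|}{4\pi t}-\Theta_D(t)+\Theta_{D_0}(t)\Big)dt,$$
where $\Theta_D$ and $\Theta_{D_0}$ are the Dirichlet heat traces. These decay exponentially, while $H_{\cal Y}-H_{\cal C}$ is constant. So the right-hand side is a real linear combination of $\mu^{-4}$ and $\mu^{-2}$, plus a function holomorphic at $\mu^2=0$. Integrating twice gives (\ref{logZ}). $\Box$

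\subsection{The logarithmic terms}

\begin{proposition}\label{V}
For every integral mode, $V(\mu^2)e_n=0$ identically in $\mu$.
\end{proposition}
{\bf Proof.} For $\nu\notin\Z$,
\begin{equation}\label{bes1}
I_\nu K_\nu=\frac\pi{2\sin\pi\nu}\big(I_\nu I_{-\nu}-I_\nu^2\big).
\end{equation}
For $\nu\in\Z$,
\begin{equation}\label{bes2}
I_\nu K_\nu=-(-1)^\nu I_\nu^2\log\mu+(\text{a real power series in }\mu^2).
\end{equation}
The constant term is $1/2\nu$ for $\nu>0$. For $\nu=0$ it is $\log2$ minus Euler's constant, which is also positive.

These formulas give an asymptotic expansion as $\mu\to0$:
$$G\sim G_0-E\log\mu .$$
Here $G_0$ and $E$ are formal series in powers $\mu^b$, with $b$ in the discrete additive semigroup generated by $0$, $2$ and the numbers $2\nu_n$. The series $E$ is diagonal, with entries $(-1)^{\nu_n}I_{\nu_n}^2$ on the integral modes and zero on the others.

The expansion holds in operator norm. Indeed,
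$$I_\nu(\mu)K_\nu(\mu)=\int_0^\infty\frac{J_\nu(s)^2s\,ds}{s^2+\mu^2}.$$
For $\nu>q+1$, expanding the denominator to $q\ge1$ terms leaves a remainder of at most $\mu^{2q}\int_0^\infty J_\nu(s)^2s^{-2q-1}ds\le C_q\mu^{2q}$. Only finitely many modes have $\nu\le q+1$.

At $\mu=0$ the operator $\Lambda_0$ has eigenvalues $\nu_n$. Hence
$$G_0^{-1}+V=(G_0^{-1}-\Lambda_0)+\Lambda>0\qquad\text{at }\mu=0,$$
and the formal series $1+G_0V$ is invertible. Put
$$W=V(1+G_0V)^{-1}=(1+VG_0)^{-1}V .$$
The constant term of $E$ is the projection onto the locally constant functions, so $EW$ has no constant term. From the factorization $1+GV\sim(1-EW\log\mu)(1+G_0V)$ we obtain
$$\log Z\sim\log\det(1+G_0V)-\sum_{j\ge1}\frac{(\log\mu)^j}j\tr(EW)^j .$$
Comparing the coefficients of $\log\mu$ and $\log^2\mu$ with (\ref{logZ}) gives two identities of formal series:
\begin{equation}\label{two}
\tr EW=-b_0-b_1\mu^2,\qquad\tr(EW)^2=0 .
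\end{equation}

In these identities substitute $\mu^b=e^{i\pi b/2}\l^b$, where $\l$ is a formal real variable. Conjugates and adjoints are now taken coefficientwise. Write $J_n$ for the series $J_{\nu_n}(\l)$. Then $V^*=V$, and the nonzero entries of $E$ become $J_n^2$. By (\ref{bes1}) and (\ref{bes2}), $\Im G_0$ vanishes on the integral modes and equals $-\frac\pi2J_m^2$ on the others. Moreover,
\begin{equation}\label{opt}
W-W^*=W^*(G_0^*-G_0)W .
\end{equation}
The right-hand side of the first identity in (\ref{two}) is still real. Taking imaginary parts, we find
$$\sum_{n\ \rm integral}\ \ \sum_{m\ \rm non\text{-}integral}J_n^2J_m^2\,W_{mn}\overline{W_{mn}}=0 .$$
Every nonzero summand has a positive leading coefficient, and only finitely many summands contribute below any given order. Hence all these $W_{mn}$ vanish.

By (\ref{opt}), the block of $W$ formed by the integral modes is then Hermitian. The second identity in (\ref{two}) becomes
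$$\sum_{m,n\ \rm integral}J_n^2J_m^2\,W_{mn}\overline{W_{mn}}=0,$$
so this block vanishes too. Thus $We_n=0$ for every integral mode, and $Ve_n=(1+VG_0)We_n=0$ as a formal series. Since $V$ is holomorphic, the proposition follows. $\Box$

\subsection{Proof of Theorem \ref{T2} in case (A)}

Apply Proposition \ref{V} to the constant mode on $Y=Y_l$. It shows that, for small $\mu$, the function $I_0(\mu r)$ on the end extends to a solution $u_\mu$ of $(\Delta+\mu^2)u=0$ on all of $Y$, holomorphic in $\mu^2$. Write $u_\mu=1+\mu^2w/4+O(\mu^4)$. Then $\Delta w=-4$ on $Y$, and $w=r^2$ on the end.

The function $w$ is real analytic off the conical points. So the identities
$$\operatorname{Hess}w=2g,\qquad|\nabla w|^2=4w,$$
where $g$ is the flat metric, propagate from the end to the whole regular part of $Y$. They say that $w=|z-z_0|^2$ in every flat chart $z$, for some constant $z_0$.

Near a conical point $P_k$ take the multivalued flat coordinate vanishing at $P_k$. Its monodromy is multiplication by $e^{2\pi i\g_k}$, which is different from $1$ by (A). Since $w$ is single-valued, $z_0=0$.

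Thus $w$ is a proper nonnegative function with isolated zeros. All conical points are among its zeros, and it has no critical points where it is positive. Its gradient flow retracts $Y$ onto the zero set. As $Y$ is connected, there is exactly one zero. Hence $Y$ is a topological plane with one conical point and, as in Section 4.2, it is a standard cone. $\Box$

\begin{remark}\label{rest}{\rm
We have not proved Theorem \ref{T1} for all angles. The argument leaves a collection undecided only if two coincidences occur together. First, some nonempty subcollection of the $\g_k$ has an integer sum. Second, the conical points can be divided into groups, with a genus assigned to each group and not all groups being single points of genus zero, so that the numbers $\g_\infty$ in (\ref{GB}) are positive and the numbers $\delta$ add up to zero.}
\end{remark}

\section{Summary and outlook}

Under condition (A) or (B), the spectrum of a surface with given conical germs bounds the curvature and all its derivatives, keeps the conical points apart and prevents pinching. The determinant is applied to the flat surfaces that would appear in a degeneration. Its asymptotics under closing of the ends and its logarithmic terms at zero energy show that these surfaces are cones.

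To cover the angles of Remark \ref{rest} by this method, one would have to treat two further configurations. One is an end with integer $\g_\infty$ and nontrivial translation holonomy, where the variables do not separate. The other is a conical point with integer $\g_k$, at which the function $w$ need not vanish.

It also remains open whether the germs can be left free, even for orbifolds. In that case the heat invariants contain derivatives of the curvature at the conical points, and the integrals in (\ref{uj}) do not dominate these terms.

\end{document}
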